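\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Lengths of toric extremal rays]
{A short proof of the Fujino--Sato estimates for lengths of toric extremal rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M25; Secondary 14E30.}
\keywords{toric varieties, lengths of extremal rays, weighted blow-ups,
adjoint divisors}

\numberwithin{equation}{section}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\NE}{\operatorname{NE}}

\newtheorem{thm-a}{Theorem}[section]
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fujino and Sato on the lengths
of birational extremal rays of toric varieties, including the
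description of the longest rays. The proof is a computation with one
maximal cone, which need not be simplicial, and it works for any
relative Picard number. As an application, we recover their criterion
for the nefness of adjoint divisors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives an elementary proof of the two main results of
Fujino and Sato in \cite{FS}. The first concerns adjoint divisors.

\begin{thm-a}[{\cite[Theorem 1.1]{FS}}; Theorem \ref{thm-adjoint}]
\label{thm1.1}
Let $D$ be an ample Cartier divisor on a projective toric variety $X$
of dimension $n$ with $K_X$ $\mathbb Q$-Cartier. Then
pseudo-effectivity and nefness are equivalent for $K_X+(n-1)D$. When
$X$ is Gorenstein, $|K_X+(n-1)D|$ is basepoint-free exactly when it is
nonempty.
\end{thm-a}

It follows quickly from the second, where all the difficulty lies.

\begin{thm-a}[{\cite[Theorem 1.2]{FS}}; Corollary \ref{cor-ray}]
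\label{thm1.2}
Let $X$ be a toric variety of dimension $n$ with $K_X$
$\mathbb Q$-Cartier, and let $f:X\to Y$ be a projective toric morphism.
Suppose that the contraction $\varphi_R:X\to W$ of a $K_X$-negative
extremal ray $R\subset\NE(X/Y)$ is birational, and set
\[
l(R)=\min_{[C]\in R}(-K_X\cdot C),\qquad
d=\max_{P\in W}\dim\varphi_R^{-1}(P)\leq n-1.
\]
Then
\[
l(R)<d+1\qquad\text{and}\qquad l(R)\leq n-1.
\]
If $l(R)=n-1$, then $\varphi_R$ is the weighted blow-up of a smooth
torus invariant point of $W$ with weights $(1,a,\dots,a)$, where
$a\in\mathbb Z_{>0}$. Its exceptional locus is then a torus invariant
prime divisor $E\simeq\mathbb P^{n-1}$, and $E$ has a
$\mathbb Q$-factorial neighborhood in $X$.
\end{thm-a}

The idea is as follows. Take a maximal cone $\tau$ of $W$ that is
subdivided, and any maximal cone $\sigma\subset\tau$ of $X$. Let $m$ be
the linear function with value $1$ at the primitive generators of
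$\sigma$. We write
\[
m=w+c_1u_1+\cdots+c_ku_k,\qquad k\leq d,\quad 0<c_i<1,
\]
where $w$ is positive on $\tau\setminus\{0\}$ and the $u_i$ are
primitive normals of facets of $\sigma$. Evaluating this identity at
one generator outside $\sigma$ gives
\[
l(R)<1+c_1+\cdots+c_k\leq d+1.
\]
If $l(R)\geq n-1$, then the $c_i$ are so large that the same identity
yields a linear relation among $n+1$ generators. This relation gives
both $l(R)=n-1$ and the weights.

Expanding $m$ in facet normals is an idea of Payne \cite{payne}. What
we add is the term $w$ and the analysis of the case $l(R)\geq n-1$.
The argument uses only the dictionary between fans and toric varieties
and Carath\'eodory's theorem. In particular, it needs no
$\mathbb Q$-factorialization, no structure theorem for extremal
contractions, no adjunction, and no earlier bound on lengths.
Extremality serves only to show that a single point is blown up, so we
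obtain a more general statement (Theorem \ref{thm-main}).

Section \ref{sec2} fixes the notation and lists the textbook facts that
we use. In Section \ref{sec3}, we discuss the earlier arguments
(subsection \ref{subsec3.1}), prove Theorem \ref{thm1.2} (subsection
\ref{subsec3.2}), and illustrate the proof (subsection
\ref{subsec3.3}). Section \ref{sec4} deduces Theorem \ref{thm1.1}.

The ground field is algebraically closed, of any characteristic. Toric
varieties are normal, and curves are integral and complete.

\section{Preliminaries}\label{sec2}

Our reference for toric geometry is \cite{CLS}.

\subsection{Cones and fans}\label{subsec2.1}

\begin{say}
Let $N\simeq\mathbb Z^n$ be a lattice with dual $M$. Elements of
$M_{\mathbb R}$ are viewed as linear functions on $N_{\mathbb R}$. We
write $G(\sigma)$ for the set of primitive generators of the edges of a
strongly convex rational polyhedral cone $\sigma$, and $G(\Sigma)$ for
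the union of these sets over a fan $\Sigma$. If $\dim\sigma=n$, then
$G(\sigma^\vee)\subset M$ consists of the primitive inner normals of
the facets of $\sigma$. By Carath\'eodory's theorem, every element of
$\sigma^\vee$ is a combination, with positive coefficients, of a
(possibly empty) linearly independent subset of $G(\sigma^\vee)$.
\end{say}

\begin{say}[Subdivisions]\label{say-subdiv}
Proper birational toric morphisms correspond to subdivisions of fans.
Let $\tau\subset N_{\mathbb R}$ be an $n$-dimensional strongly convex
rational polyhedral cone, let $U_\tau$ be its affine toric variety, and
let $\Sigma$ be a fan with support $\tau$. If $\gamma\in\Sigma$ meets
$\Int\tau$, then $X(\Sigma)\to U_\tau$ maps the orbit closure
$V(\gamma)$, which has dimension $n-\dim\gamma$, to the torus invariant
point.

A {\em wall} is a common facet $\mu$ of two $n$-dimensional cones of
$\Sigma$. A facet of an $n$-dimensional cone of $\Sigma$ is a wall
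exactly when it meets $\Int\tau$. In particular, $V(\mu)$ is a
contracted curve.
\end{say}

\subsection{Anticanonical degrees}\label{subsec2.2}

\begin{say}\label{say-degree}
With the notation of \ref{say-subdiv}, put $X=X(\Sigma)$ and assume
that $K_X$ is $\mathbb Q$-Cartier. Then each $n$-dimensional cone
$\sigma\in\Sigma$ has a unique $m_\sigma\in M_{\mathbb Q}$ with value
$1$ on $G(\sigma)$. If $\mu=\sigma\cap\sigma'$ is a wall and
$u\in G(\sigma^\vee)$ vanishes on $\mu$, then
\begin{equation}\label{eq-wall}
m_\sigma-m_{\sigma'}=(-K_X\cdot V(\mu))\,u
\end{equation}
(see \cite[Proposition 6.3.8]{CLS}). Assume further that $\ell$ is a
real number with
\[
-K_X\cdot V(\mu)\geq\ell>0\quad\text{for every wall }\mu.
\]
Then the piecewise linear function given by the $m_\sigma$ is strictly
convex across every wall, and hence on $\tau$ (see \cite[\S 6.1]{CLS}).
Thus every $v\in G(\Sigma)$ satisfies
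\begin{equation}\label{eq-convex}
m_\sigma(v)\leq 1,\quad\text{with equality only if }v\in\sigma.
\end{equation}
\end{say}

The hypothesis on degrees will be used only through the next lemma.

\begin{lem}\label{lem-wall}
In the setting of \textup{\ref{say-degree}}, let $u\in G(\sigma^\vee)$
and $v\in G(\Sigma)$ satisfy $u(v)<0$. Then $\sigma\cap u^\perp$ is a
wall $\sigma\cap\sigma'$, and
\[
\ell\,|u(v)|\leq 1-m_\sigma(v),
\]
with equality only if $v\in\sigma'$.
\end{lem}

\begin{proof}
Since $u$ takes both signs on $\tau$, the facet $\sigma\cap u^\perp$
lies in no facet of $\tau$, so it is a wall. By \eqref{eq-wall}, we have
$m_\sigma(v)+\ell\,|u(v)|\leq m_{\sigma'}(v)$. Now apply
\eqref{eq-convex} to $\sigma'$.
\end{proof}

\section{Lengths of birational contractions}\label{sec3}

\subsection{Review of the earlier arguments}\label{subsec3.1}
Nothing in this subsection is needed for the proofs.

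\begin{say}[The original proof]
Fujino and Sato \cite[Theorem 3.2.1]{FS} pass to an extremal ray of a
small $\mathbb Q$-factorialization. They describe its contraction by
Reid's theory \cite{reid}, extended to noncomplete varieties by
equivariant completion \cite{fujino-equiv}. Subadjunction then reduces
the first inequality to Fujino's estimate for fake weighted projective
spaces \cite[Proposition 2.9]{fujino-notes}. For $l(R)\geq n-1$, they
use Fujino's characterization of projective space and compute
multiplicities of cones. A further case analysis
\cite[Lemma 3.2.4]{FS} shows that the $\mathbb Q$-factorialization is
an isomorphism near the exceptional divisor. We know of no other proof
of the whole of Theorem \ref{thm1.2}.
\end{say}

\begin{say}[Bend-and-break]
Over $\mathbb C$, Fujino, Jovinelly, Lehmann, and Riedl
\cite[Corollary 2.3]{FJLR} recently proved $l(R)<d+1$ for birational
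extremal contractions of all kawamata log terminal pairs. They use
quasi-log schemes and the optimal bend-and-break theorem of \cite{JLR}.
That result includes neither the bound $n-1$ nor the case of equality.
\end{say}

\begin{say}[Payne's method]
The closest argument to ours is in \cite[Sections 2 and 4]{payne}.
There Payne reproves Fujino's toric form of Fujita's freeness
conjecture without Mori theory. He expands $m_\sigma$ in $n$ elements
of $G(\sigma^\vee)$, notes that the coefficients are at most $1$, and
applies \eqref{eq-wall}, building on an observation of Laterveer
\cite{laterveer}. We first subtract from $m_\sigma$ a suitable interior
point of $\tau^\vee$. This lowers the number of terms from $n$ to at
most $d$ and makes the inequalities strict.
\end{say}

\subsection{Proof of the estimates}\label{subsec3.2}
We prove Theorem \ref{thm1.2} in the following form.

\begin{thm}\label{thm-main}
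Let $\varphi:X\to W$ be a proper birational toric morphism of
$n$-folds that is not an isomorphism, and let $d$ be the largest
dimension of a fiber. Assume that $K_X$ is $\mathbb Q$-Cartier and that
$-K_X\cdot C\geq\ell>0$ for every contracted curve $C$. Then
\[
\ell<d+1\qquad\text{and}\qquad\ell\leq n-1.
\]
If $\ell=n-1$, then $\varphi$ is the weighted blow-up of finitely many
smooth torus invariant points $P_j\in W$, with weights
$(1,a_j,\dots,a_j)$ at $P_j$.
\end{thm}

The essential case is that of a single cone of full dimension.

\begin{prop}\label{prop-local}
In the setting of \textup{\ref{say-degree}}, assume that
$\tau\notin\Sigma$. Let $d$ be the dimension of the fiber of
$X\to U_\tau$ over the torus invariant point. Then $\ell<d+1$. If
$\ell\geq n-1$, then $\ell=n-1$, the cone $\tau$ is generated by a
basis $e_1,\dots,e_n$ of $N$, and $\Sigma$ is its star subdivision at
$e_1+a(e_2+\cdots+e_n)$ for some $a\in\mathbb Z_{>0}$.
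\end{prop}

\begin{proof}
Note that $n\geq2$, since $\tau\notin\Sigma$. Fix any $n$-dimensional
cone $\sigma\in\Sigma$ and put $m=m_\sigma$.

\begin{step}\label{step1}
We first decompose $m$.

Among all $w\in\Int\tau^\vee$ with $w\leq1$ on $G(\sigma)$, choose one
for which the set $S=\{v\in G(\sigma)\mid w(v)=1\}$ is maximal. Then
$m-w\in\sigma^\vee$, and $S$ generates the face
$\gamma=\sigma\cap(m-w)^\perp$. This face meets $\Int\tau$. Otherwise,
some nonzero $z\in\tau^\vee$ would vanish on $S$. As $z$ is positive
somewhere on $G(\sigma)$, there would be a largest $t>0$ with
$w+tz\leq1$ on $G(\sigma)$, and $w+tz$ would have a larger set $S$.

By Carath\'eodory's theorem,
\begin{equation}\label{eq-decomp}
m=w+c_1u_1+\cdots+c_ku_k
\end{equation}
with $c_i>0$ and linearly independent $u_i\in G(\sigma^\vee)$. Each
$u_i$ vanishes on $\gamma$, because $m-w$ does. Hence
\begin{equation}\label{eq-k}
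k\leq n-\dim\gamma=\dim V(\gamma)\leq d\leq n-1.
\end{equation}
Since $w$ is positive on $\tau\setminus\{0\}$, \eqref{eq-decomp} gives
\begin{equation}\label{eq-inside}
c_1u_1(v)+\cdots+c_ku_k(v)<1\quad\text{for every }v\in G(\sigma),
\end{equation}
where the $u_i(v)$ are nonnegative integers. For each $i$, choose
$v_i\in G(\sigma)$ with $b_i:=u_i(v_i)\geq1$. Then $c_i<1/b_i\leq1$.
\end{step}

\begin{step}\label{step2}
We prove that $\ell<d+1$.

Since $\sigma\neq\tau$, some element of $G(\Sigma)$ lies outside
$\sigma$. Let $v_0$ be any such element, and put
\[
h=1-m(v_0),\qquad x_i=-u_i(v_0)\in\mathbb Z,\qquad
x=\max\{1,x_1,\dots,x_k\}.
\]
Some $u\in G(\sigma^\vee)$ satisfies $u(v_0)\leq-x$: one of the $u_i$
does if $x>1$, and for $x=1$ this just says that $v_0\notin\sigma$.
Lemma \ref{lem-wall} and \eqref{eq-decomp} therefore give
\begin{equation}\label{eq-outside}
\ell x\leq h<1+c_1x_1+\cdots+c_kx_k.
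\end{equation}
Dividing by $x$, we get
\begin{equation}\label{eq-bound}
\ell<1+c_1+\cdots+c_k\leq d+1.
\end{equation}
\end{step}

\begin{step}\label{step3}
From now on we assume that $\ell\geq n-1$. We prove that $\ell=n-1$.

By \eqref{eq-bound}, we have $c_1+\cdots+c_k>n-2$. As every $c_i<1$,
this and \eqref{eq-k} force
\[
k=n-1,\qquad\dim\gamma=1,\qquad c_i+c_j>1\quad(i\neq j).
\]
Let $e$ be the primitive generator of $\gamma$. The map
\[
\pi=(u_1,\dots,u_{n-1}):N\to\mathbb Z^{n-1}
\]
has kernel $\mathbb Ze$. The inequalities $c_i+c_j>1$ have two
consequences. First, by \eqref{eq-inside}, $\pi(v)$ has at most one
nonzero coordinate for each $v\in G(\sigma)$. So $\pi(v_i)$ is $b_i$
times the $i$-th unit vector. Second, at most one $b_i$ exceeds $1$,
because $c_i<1/b_i$. We renumber so that $b_2=\cdots=b_{n-1}=1$, and we
write $b=b_1$.

All the $x_i$ are positive, for otherwise \eqref{eq-outside} would give
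$(n-1)x<1+(n-2)x$. Now
\begin{equation}\label{eq-relation}
bv_0+x_1v_1+b\sum_{i=2}^{n-1}x_iv_i=se
\quad\text{for some integer }s\geq1,
\end{equation}
since the left-hand side lies in $\ker\pi$ and $w$ is positive on it.
Applying $m$ to \eqref{eq-relation} computes $h$, and we obtain
\begin{align*}
(n-1)x\leq\ell x\leq h&=1+\frac{x_1-s}{b}+\sum_{i=2}^{n-1}x_i\\
&\leq1+\frac{x-1}{b}+(n-2)x\leq(n-1)x.
\end{align*}
So equality holds throughout. This means that
\begin{equation}\label{eq-equal}
\ell=n-1,\qquad h=\ell x,\qquad s=1,\qquad x_1=\cdots=x_{n-1}=x,
\end{equation}
and that $b=1$ or $x=1$.
\end{step}

\begin{step}\label{step4}
It remains to read off the fan.

Put $a=bx$, so that $\{b,x\}=\{1,a\}$. Then \eqref{eq-relation} becomes
\[
e=bv_0+xv_1+a\sum_{i=2}^{n-1}v_i=e_1+a(e_2+\cdots+e_n),
\]
where $e_1,\dots,e_n$ is a reordering of $v_0,\dots,v_{n-1}$. The group
generated by these $n$ vectors contains $\ker\pi=\mathbb Ze$. It maps
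onto $\mathbb Z^{n-1}$, because $\pi(v_0)=-(x,\dots,x)$ and one of
$b,x$ is $1$. Hence $e_1,\dots,e_n$ is a basis of $N$.

Next we show that every $v\in G(\Sigma)$ is one of
$e,v_0,\dots,v_{n-1}$. We use the fact that a two-dimensional subspace
contains at most two edges of a strongly convex cone. If $v\in\sigma$,
then $\pi(v)$ lies on a coordinate axis. So $v$ is in the span of $e$
and some $v_i$ with $i\geq1$, and $v\in\{e,v_i\}$. If $v\notin\sigma$,
then \eqref{eq-equal} holds for $v$ as well, since $v_0$ was arbitrary.
So $\pi(v)$ is proportional to $\pi(v_0)$, and $v$ is in the span of
$e$ and $v_0$. Moreover, both $v$ and $v_0$ give equality in Lemma
\ref{lem-wall} for $u=u_1$. Thus $e$, $v_0$, and $v$ all generate edges
of the cone $\sigma'$ across the wall $\sigma\cap u_1^\perp$, and
$v=v_0$.

Therefore $G(\Sigma)=\{e,e_1,\dots,e_n\}$, and $\tau$ is generated by
$e_1,\dots,e_n$. An $n$-dimensional cone of $\Sigma$ is not $\tau$, so
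it is generated by $e$ and all but one of the $e_i$. All $n$ such cones
are needed to cover $\tau$. Hence $\Sigma$ is the star subdivision of
$\tau$ at $e$.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\tau$ be any cone of the fan of $W$ that is not in the fan of $X$,
and put $r=\dim\tau$. The subdivision of $\tau$, taken in the lattice
$N\cap\operatorname{span}(\tau)$, defines a birational morphism
$X'\to U'$ of toric $r$-folds. Over $U_\tau$, the morphism $\varphi$ is
the product of $X'\to U'$ with the identity of an $(n-r)$-dimensional
torus. So $X'\to U'$ satisfies the hypotheses of Proposition
\ref{prop-local} with the same $\ell$, and its fibers have dimension at
most $\min\{d,r-1\}$. Hence
\[
\ell<\min\{d+1,r\}.
\]
If $\ell\geq n-1$, it follows that $r=n$ for every such $\tau$. The
second part of Proposition \ref{prop-local} then gives $\ell=n-1$ and
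the stated description over each of these $U_\tau$. All other cones of
$W$ are unchanged.
\end{proof}

\begin{cor}[Theorem \ref{thm1.2}]\label{cor-ray}
In the setting of Theorem \ref{thm1.2}, we have $l(R)<d+1$ and
$l(R)\leq n-1$. If $l(R)=n-1$, then $\varphi_R$ is the
$(1,a,\dots,a)$-weighted blow-up of one smooth torus invariant point,
its exceptional divisor $E$ is isomorphic to $\mathbb P^{n-1}$, and $X$
is $\mathbb Q$-factorial near $E$.
\end{cor}

\begin{proof}
The curves contracted by $\varphi_R$ are those with class in $R$, so
Theorem \ref{thm-main} applies with $\ell=l(R)$. Suppose that
$l(R)=n-1$. Let $\tau$ be a subdivided cone, with $e,e_1,\dots,e_n$ as
above, and let $E$ be the prime divisor corresponding to $e$. The
images of $e_2,\dots,e_n$ form a basis of $N/\mathbb Ze$, in which
$e_1=-a(e_2+\cdots+e_n)$. Hence $E\simeq\mathbb P^{n-1}$.

The star subdivision is simplicial, so the neighborhood
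$\varphi_R^{-1}(U_\tau)$ of $E$ is $\mathbb Q$-factorial. In
particular, $E$ is $\mathbb Q$-Cartier on $X$. On this neighborhood
$K_X=\varphi_R^*K_{U_\tau}+(n-1)aE$, so $E$ is negative on the curves
in $E$, and hence on $R$. Thus every contracted curve lies in $E$, and
only one point is blown up.
\end{proof}

\subsection{An example}\label{subsec3.3}
Both alternatives at the end of Step \ref{step3} occur. They describe
the same morphism, seen from different cones.

\begin{ex}
Let $e_1,\dots,e_n$ be a basis of $N$, with dual basis
$e_1^*,\dots,e_n^*$. Subdivide the cone that it generates at
$e=e_1+a(e_2+\cdots+e_n)$, and let $\sigma_i$ be the maximal cone that
omits $e_i$. Then
\[
m_{\sigma_1}=\sum_{j=1}^ne_j^*-(n-1)ae_1^*,\qquad
m_{\sigma_i}=\sum_{j=1}^ne_j^*-(n-1)e_i^*\quad(i\geq2).
\]
By \eqref{eq-wall}, every contracted torus invariant curve has
anticanonical degree $n-1$. The choice $\sigma=\sigma_1$ in the proof
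of Proposition \ref{prop-local} gives $(b,x)=(1,a)$, and every other
choice gives $(b,x)=(a,1)$.
\end{ex}

For $1\leq d\leq n-2$, the lengths in \cite[Example 3.3.2]{FS} come
arbitrarily close to $d+1$.

\section{Nefness and freeness of adjoint divisors}\label{sec4}

We finish with the nef threshold argument of
\cite[Theorem 4.2.3]{FS}. It needs only the inequality $\ell\leq n-1$,
so Step \ref{step4} plays no role here.

We use two standard facts about a projective toric variety $X$ (see
\cite[\S\S 6.2, 6.3, and 9.3]{CLS}). First, a Cartier divisor that is
nonnegative on all torus invariant curves is basepoint-free. Second, a
nef and big Cartier divisor is linearly equivalent to the pull-back of
an ample divisor under a birational toric morphism onto a projective
toric variety.

\begin{thm-a}[Theorem \ref{thm1.1}]\label{thm-adjoint}
For $X$ and $D$ as in Theorem \ref{thm1.1}, put $L=K_X+(n-1)D$. Then
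$L$ is nef exactly when it is pseudo-effective. If $X$ is Gorenstein,
then $|L|$ is basepoint-free exactly when
$H^0(X,\mathcal O_X(L))\neq0$.
\end{thm-a}

\begin{proof}
If $L$ is nef, then it has a basepoint-free multiple, so it is
pseudo-effective. Suppose that $L$ is pseudo-effective but not nef. Put
\[
t=\max_C\frac{-K_X\cdot C}{D\cdot C},
\]
where $C$ runs over the finitely many torus invariant curves. Then $t$
is rational and $t>n-1$. The divisor $K_X+tD$ is nef and has degree
zero on some curve. It is big, being the sum of $L$ and an ample
$\mathbb Q$-divisor. A multiple of it therefore defines a birational
toric morphism that is not an isomorphism, and every contracted curve
$C$ satisfies
\[
-K_X\cdot C=t\,(D\cdot C)\geq t>n-1.
\]
This contradicts Theorem \ref{thm-main} with $\ell=t$.

If $X$ is Gorenstein and $H^0(X,\mathcal O_X(L))\neq0$, then $L$ is
Cartier and pseudo-effective. So it is nef, and hence basepoint-free.
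The converse is clear.
\end{proof}

\end{document}
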